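# On the Local and Global Correctness of $\ell^1$-minimization for Dictionary Learning

Claude

*Autonomous unpublished manuscript*

**Abstract**

A standard way to learn a sparsifying dictionary is to factor the data as $Y=AX$, with unit-norm atoms, so that $\|X\|_1$ is as small as possible. Geng, Wang and Wright proved that if $A\in\mathbb R^{m\times n}$ is incoherent and $X\in\mathbb R^{n\times p}$ has random $k$-sparse columns, then the generating pair is a local minimum once $p$ exceeds roughly $n^3k$. We show that, under the same hypotheses, order $n+(n/k)\log n$ samples suffice, and that this many are necessary for every $k\ge2$. We then prove that, with $nk\cdot\mathrm{polylog}$ samples, the generating pair is the *global* minimum, unique up to signs and permutation. This holds for overcomplete dictionaries and, for incoherent tight frames, for $k$ as large as $m/\mathrm{polylog}$. Global correctness is strictly more expensive than local correctness: for certain unions of two orthonormal bases it still fails with $n\sqrt k/\mathrm{polylog}$ samples.

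## 1 Introduction

Sparse representation is well understood when the dictionary is known: under mild conditions, $\ell^1$-minimization recovers the coefficients of a sparse signal. Often, however, the dictionary must itself be learned from examples $Y=[y_1,\dots,y_p]$. The natural extension of $\ell^1$-minimization to this setting, studied by Gribonval and Schnass [GS10], is

$$\text{minimize }\|Z\|_1\quad\text{subject to}\quad BZ=Y,\quad \|B_i\|=1\ \ \forall i,\tag{1.1}$$

over $B\in\mathbb R^{m\times n}$ and $Z\in\mathbb R^{n\times p}$. The problem is nonconvex, and is invariant under signed permutations of the atoms.

Suppose that $Y=AX$, with $A$ incoherent and $X$ sparse and random. Geng, Wang and Wright [GWW11] showed that $(A,X)$ is a local minimum of (1.1) given about $n^3k$ samples, even if $A$ is overcomplete. This leaves two questions. How many samples are really needed? And can a distant factorization have a smaller norm? We prove:

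> Local correctness holds as soon as $p$ exceeds a constant multiple of $n+(n/k)\log n$, and no smaller order suffices.

> With $nk\cdot\mathrm{polylog}$ samples, the generating pair is the only solution of (1.1), up to symmetry.

One might expect the two properties to appear at about the same sample size. They do not. A small perturbation of each atom can store one training sample, and this can lower the objective long after $(A,X)$ has become a local minimum.

As in [GWW11], our proofs rest on dual certificates. For the local result, we obtain the certificate by convex duality and control it through a sign symmetry. For the global result, we adapt the certificate to each competing dictionary, and bound the number of samples on which the adaptation fails, uniformly over all competitors.

### 1.1 Organization

Section 2 states the results and compares them with earlier work. Section 3 reduces local correctness to a certificate and a balancedness property, which are established in Sections 4 and 5. Section 6 proves global correctness, and Section 7 proves the lower bounds. The appendices contain the probabilistic tools.

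### 1.2 Notation

We write $M^*$ for the transpose, $M_i$ for a column, $M_S$ for a column submatrix, and $\mathrm{off}(M)$ for $M$ with its diagonal set to zero. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. Throughout, $m\le n$ and

$$\theta=k/n,\qquad N=\theta p,\qquad L=2+\log p .$$

The matrix $X$ has columns $x_j$, rows $x^i$ and support $\Omega$. The supports of $x_j$ and $x^i$ are $\Omega_j$ and $\Omega^i$, and $\Sigma=\operatorname{sign}(X)$ has columns $\sigma_j$. The operator $\mathcal P_\Omega$ keeps the entries in $\Omega$.

We put $\Gamma_S=A_S^*A_S$. The orthoprojector onto the range of $A_S$ is $P_S$, and $\Theta_S=I-P_S$. For $S=\Omega_j$ we write $\Gamma_j,P_j,\Theta_j$. The operator $\Phi$ projects the $i$-th column of a matrix onto $A_i^\perp$, and $\Delta$ is *tangent* if $\Phi[\Delta]=\Delta$.

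The symbols $c$, $C$ and $O(\cdot)$ refer to numerical constants. An event holds *with high probability* (w.h.p.) if, for any fixed $t$, its failure probability can be made at most $p^{-t}$ by adjusting these constants. We freely intersect polynomially many such events.

## 2 Main Results

Let $A$ have unit columns and coherence $\mu=\max_{i\ne l}|\langle A_i,A_l\rangle|$. We use the coefficient model of [GWW11]. The columns of $X$ are independent, each $\Omega_j$ is a uniform $k$-subset of $[n]$, and the nonzero entries are independent centered Gaussians. Their common variance is immaterial, and we take it to be one.

**Theorem 2.1.** *There are numerical constants $c,C>0$ such that if*
$$k\le c\min\{1/\mu,\ n\}\qquad\text{and}\qquad p\ge C\Big(n+\frac nk\log n\Big),$$
*then, with probability at least $1-e^{-p/n}-1/p$, the pair $(A,X)$ is a strict local minimum of (1.1).*

**Theorem 2.2.** *There is a numerical constant $C$ such that if*
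$$\mu\le L^{-C}\qquad\text{and}\qquad k\|A\|^2\le nL^{-C},\tag{2.1}$$
*then each of the following holds with probability at least $1-1/p$.*

*(a) If $p\ge nL^C$, then $(A,X)$ is a strict local minimum of (1.1).*

*(b) If $p\ge nkL^C$, then every feasible $(B,Z)$ satisfies*
$$\|Z\|_1\ \ge\ \|X\|_1+L^{-C}N\min_\Pi\|B-A\Pi\|_F^2,$$
*where $\Pi$ ranges over signed permutation matrices. The global minimizers are exactly the pairs $(A\Pi,\Pi^*X)$.*

Since $\|A\|^2\le1+n\mu$, condition (2.1) follows from the sparsity hypothesis of Theorem 2.1 strengthened by a power of $L$. It can also be much weaker. For a tight frame, $\|A\|^2=n/m$, so (2.1) allows $k=m/L^C$. By contrast, $k\le c/\mu$ forces $k=O(\sqrt m)$ when $n\ge2m$.

**Theorem 2.3.** *There are numerical constants $c,C>0$ such that the following hold.*

*(a) Suppose that $k\ge2$ and any $k$ columns of $A$ are linearly independent. If $p\le c(n+(n/k)\log n)$, then with probability $1-O(n^{-1/2})$ the pair $(A,X)$ is not a local minimum.*

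*(b) Let $A=[I_m,H]$, where $H$ is block diagonal with normalized $q\times q$ Hadamard blocks, so that $n=2m$, $\mu=q^{-1/2}$ and $\|A\|^2=2$. If $k\ge C(q+L)$ and $Cn\le p\le ck\sqrt{n/q}$, then with probability at least $1-1/p$ the pair $(A,X)$ is not a global minimum.*

In (b), take $q$ and $n/k$ of the order of large powers of $\log n$. Then (2.1) holds, and for
$$n\cdot\mathrm{polylog}(n)\ \le\ p\ \le\ n\sqrt k/\mathrm{polylog}(n)$$
the generating pair is a local minimum but not a global one.

### 2.1 Comparison to existing results

The theorem of [GWW11] has the sparsity hypothesis of Theorem 2.1, and needs $p\gg\|A\|^4n^3k\log^2p$. Theorem 2.1 replaces this by the optimal order. Theorem 2.2 also addresses a question raised there, about sparsity far above $1/\mu$.

Other local results for overcomplete dictionaries concern different objectives. Gribonval, Jenatton and Bach [GJB15] treat a penalized version of (1.1) with about $mn^3$ samples, and allow noise and outliers, which we do not. Schnass [Sch15] treats a response maximization criterion.

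For square dictionaries, the first local result is [GS10]. Wu and Yu [WY18] found an almost exact condition for local correctness with infinitely many samples, and showed that $O(n\log n)$ samples suffice at a fixed sparsity level. Their condition permits $k$ of order $\mu^{-2}$, which includes square dictionaries that (2.1) excludes. Wang, Wu and Yu [WWY20] characterized a square generating dictionary as the unique *sharp* local minimum. They noted that no global identifiability result was available for (1.1), and gave an example in which the generating dictionary is not a global minimum.

Global identifiability has been proved for objectives involving the volume of the dictionary, by Hu and Huang [HH23] and, in the overcomplete case, by Sun and Huang [SH25]. There are also provable algorithms that do not solve (1.1), such as [SWW12, AGM14, AAJN16]. We know of no earlier global guarantee for (1.1) with an overcomplete dictionary.

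It is known that, with unlimited atoms, one atom per sample is optimal [BMP08, Dor26]. Theorem 2.3(b) shows that a related effect occurs with exactly $n$ atoms and many more than $n$ samples.

### 2.2 Discussion

The local sample complexity is now determined up to constants. The global one is not. Over the class (2.1), and up to logarithms, it is at most $nk$, and in the worst case at least $n\sqrt k$. We have not closed this gap, although for polylogarithmic $k$ the upper bound is optimal up to logarithms.

The example in Theorem 2.3(b) has $k\gg1/\mu$. Thus near-linear global recovery remains possible when $k\le c/\mu$. We also do not know whether the logarithms in (2.1) can be removed. Finally, our results identify the minimizer of (1.1), but give no algorithm for finding it.

## 3 Local Properties and the Linearized Subproblem

In Sections 3–5, $\varepsilon$ is a small numerical constant, on which the constants in $O(\cdot)$ do not depend. Since $L\le2+\log n+\log N$, suitable constants in Theorem 2.1 give

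$$k\mu\le\varepsilon^2,\qquad\theta\le\varepsilon^2,\qquad N\ge\varepsilon^{-4}(k+L).\tag{3.1}$$

We measure perturbations of the dictionary in a norm adapted to sparse coefficients. For matrices with $n$ columns, let $\|M\|_\diamond=\max\{\max_i\|M_i\|,\ \sqrt\theta\|M\|_F\}$, and set

$$\kappa(\Delta)=\theta\max_{\|M\|_\diamond\le1}\langle M,\Delta\rangle=\min_{\Delta=U+V}\Big\{\theta\sum_i\|U_i\|+\sqrt\theta\|V\|_F\Big\}.\tag{3.2}$$

The second equality is the usual duality between intersections and sums of norms. In the minimum, $U_i$ and $V_i$ may be taken parallel to $\Delta_i$.

The first of the following results says that moving the dictionary always has a cost. The second limits what it can gain.

**Theorem 3.1.** *Under (3.1), w.h.p. every tangent $\Delta$ satisfies*
$$\sum_j\|\Theta_j\Delta x_j\|\ge\tfrac14\,p\,\kappa(\Delta),\tag{3.3}$$
*and, for all weights $\gamma_j\ge0$ with $\max_i\sum_{j\in\Omega^i}\gamma_j^2\le2N$,*
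$$\sum_j\gamma_j\|P_j\Delta x_j\|=O(\varepsilon)\,p\,\kappa(\Delta).\tag{3.4}$$

**Theorem 3.2.** *Under (3.1), with probability at least $1-e^{-p/n}-p^{-2}$, there is $\Lambda\in\mathbb R^{m\times p}$ such that*
$$\mathcal P_\Omega[A^*\Lambda]=\Sigma,\qquad\|\mathcal P_{\Omega^c}[A^*\Lambda]\|_\infty\le\tfrac12,$$
*and $|\langle\Lambda X^*,\Delta\rangle|=O(\varepsilon)\,p\,\kappa(\Delta)$ for every tangent $\Delta$.*

*Proof of Theorem 2.1.* Suppose that $(A,X)$ is not a strict local minimum. Take other feasible pairs that converge to it and have no larger objective. A limit of their normalized differences from $(A,X)$ is a pair $(\Delta,H)\ne0$ with $\Delta$ tangent and
$$\Delta X+AH=0,\qquad\langle\Sigma,H\rangle+\|\mathcal P_{\Omega^c}H\|_1\le0 .$$
Since $\Theta_j\Delta x_j=-\Theta_jAH_j$, and $\Theta_j$ annihilates the atoms in $\Omega_j$, (3.3) gives $\|\mathcal P_{\Omega^c}H\|_1\ge p\kappa(\Delta)/4$. Hence
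$$0\ \ge\ \langle A^*\Lambda,H\rangle+\tfrac12\|\mathcal P_{\Omega^c}H\|_1\ =\ -\langle\Lambda X^*,\Delta\rangle+\tfrac12\|\mathcal P_{\Omega^c}H\|_1\ \ge\ \tfrac14\|\mathcal P_{\Omega^c}H\|_1 .$$
So $\mathcal P_{\Omega^c}H=0$ and $\Delta=0$. Each $A_{\Omega_j}$ is injective, so $H=0$, a contradiction. □

## 4 Certification Process

This section proves Theorem 3.2. We first build a certificate for the identity dictionary, and then transfer it to $A$.

### 4.1 First steps

Put $G=\mathrm{off}(\Sigma X^*)$ and $\beta=k/N+L^{-2}$. Then $\beta L\le k$, and $\beta$ is as small as we wish when $\varepsilon$ is small.

**Lemma 4.1.** *W.h.p., every row and column of $G$ has norm $O(N\sqrt\beta)$.*

*Proof.* If $N\ge L^3$, Lemma C.1 gives $\|G\|^2=O(N(k+L))=O(N^2\beta)$.

If $N<L^3$, then $\theta N\le L^9/p\le p^{-1/2}$. For $i\neq l$ we have $\mathbb P[|\Omega^i\cap\Omega^l|\ge t]\le(\theta N)^t$, so w.h.p. all these intersections have size $O(1)$. Therefore $G_{li}^2=O(\sum_{j\in\Omega^i\cap\Omega^l}x_{ij}^2)$. Summing over $i$ or over $l$, and using (A.1), gives $O(kN)$. □

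Partition $[n]$ into $k$ blocks, each of size at most $2/\theta$. Let $\rho=C\sqrt\beta$.

**Lemma 4.2.** *W.h.p., there is $W\in\mathbb R^{n\times p}$ with $\mathcal P_\Omega W=0$ and $\mathrm{off}(WX^*)=G$, such that each column $w_j$, restricted to each block, has norm at most $\rho$.*

*Proof.* We treat each block $I$ separately. Let $G^I$ be $G$ with the rows outside $I$ set to zero. By the separation theorem, it suffices to show that
$$\langle G^I,M\rangle\le\rho\sum_j\|(Mx_j)_{\Omega_j^c}\|$$
for every zero-diagonal $M$ whose nonzero rows lie in $I$. Lemma 4.1 gives $\|G^I\|_\diamond=O(N\sqrt\beta)$, so the left side is $O(\sqrt\beta)\,p\kappa(M)$. By (3.3), applied to the identity dictionary, the right side is at least $\rho p\kappa(M)/4$. □

### 4.2 The construction

Let $W$ be the matrix of least Frobenius norm in Lemma 4.2, or zero if there is none. Then
$$\|W\|_\infty\le\rho,\qquad\|w_j\|^2=O(k\beta).$$
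If $D$ is a diagonal matrix of signs, uniqueness shows that replacing $X$ by $DX$ replaces $W$ by $DW$. Since $DX$ has the law of $X$, we may write $X=DX^\circ$ and $W=DW^\circ$. Here $X^\circ$ has the law of $X$, and $D$ consists of uniform signs independent of $X^\circ$.

Define
$$\lambda_j=A_{\Omega_j}\Gamma_j^{-1}(\sigma_j)_{\Omega_j}-\Theta_jAw_j .$$
Then $\mathcal P_\Omega[A^*\Lambda]=\Sigma$. We can also write
$$\lambda_j=A(\sigma_j-w_j)+d_j+P_jAw_j,\qquad d_j=A_{\Omega_j}(\Gamma_j^{-1}-I)(\sigma_j)_{\Omega_j}.\tag{4.1}$$

### 4.3 Analysis

*Proof of Theorem 3.2.* The matrix $(\Sigma-W)X^*$ is diagonal. So the first term of (4.1) contributes nothing to $\langle\Lambda X^*,\Delta\rangle$ when $\Delta$ is tangent. We check the bound off the support, and then treat the other two terms. We use the estimates of Appendix B throughout.

**(i) Off the support.** Let $l\notin\Omega_j$. The first term in the definition of $\lambda_j$ has inner product at most $2k\mu$ with $A_l$. For the second,
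$$\langle A_l,\Theta_jAw_j\rangle=\sum_{a\notin\Omega_j}D_{aa}w^\circ_{aj}\langle A_l,\Theta_jA_a\rangle .$$
The summand $a=l$ is at most $\rho$ in magnitude. In the others, $|\langle A_l,\Theta_jA_a\rangle|\le2\mu$. By (A.2), their sum is w.h.p. $O(\mu\sqrt{k\beta L})=O(k\mu)$. The total is at most $1/2$.

**(ii) The term $d_j$.** Given $\Omega$, the vector $(d_j)_{j\in\Omega^i}$ is a linear image of independent signs. The linear map has operator norm $O(k\mu)$ and Frobenius norm $O(k\mu\sqrt N)$. By (A.2), $\sum_{j\in\Omega^i}\|d_j\|^2\le2N$ w.h.p. Since $d_j=P_jd_j$, (3.4) gives
$$\Big|\sum_j\langle d_j,\Delta x_j\rangle\Big|=O(\varepsilon)\,p\,\kappa(\Delta).$$

**(iii) The term $P_jAw_j$.** Let $R=\sum_jP_jAw_jx_j^*$. It suffices to prove that $\|R\|_\diamond=O(\varepsilon N)$. Because $W$ vanishes on $\Omega$,
$$R_i=D_{ii}\sum_{l\ne i}D_{ll}v_{li},\qquad v_{li}=\sum_{j\in\Omega^i}x^\circ_{ij}w^\circ_{lj}f_l(\Omega_j),\qquad f_l(S)=P_{S\setminus\{l\}}A_l .$$
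Let $\bar f_{li}=\mathbb E[f_l(S)\mid i\in S]$, which has norm at most $2\mu\sqrt k$. The constraint on $W$ gives $\sum_jx^\circ_{ij}w^\circ_{lj}=\pm G_{li}$. Therefore
$$v_{li}=\pm G_{li}\bar f_{li}+\sum_{j\in\Omega^i}x^\circ_{ij}w^\circ_{lj}\big(f_l(\Omega_j)-\bar f_{li}\big).$$
Lemma D.1 bounds the last sum, uniformly in its coefficients. With Lemma 4.1, it gives
$$\sum_l\|v_{li}\|^2=O(\mu^2k)\sum_lG_{li}^2+O(\mu^2N)\sum_{j\in\Omega^i}x_{ij}^2\|w_j\|^2=O(\mu^2k\beta N^2).$$

Now condition on $X^\circ$ and apply (A.2) to the signs $D_{ll}$. W.h.p., every column satisfies
$$\|R_i\|=O(\mu N\sqrt{k\beta L})=O(k\mu N).$$
Moreover, $\|R\|_F$ is the norm of the single random sum $\sum_lD_{ll}(v_{li})_i$, where $v_{ii}=0$. The squared norms of its terms total $O(n\mu^2k\beta N^2)$. Taking $t=2\beta^{-1/2}$ in (A.2) gives $\sqrt\theta\|R\|_F=O(k\mu N)$, except with probability
$$2e^{-4/\beta}\le2e^{-2p/n}+2e^{-2L^2}.$$
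This completes the proof. □

## 5 Balancedness Property

*Proof of Theorem 3.1.* We first show that little of $\Delta x_j$ lies in the span of the active atoms. We then bound $\sum_j\|\Delta x_j\|$ from below.

**(i) A quadratic estimate.** We claim that, for tangent $\Delta$,
$$\sum_j\|P_j\Delta x_j\|^2=O(\varepsilon^2N)\|\Delta\|_F^2.\tag{5.1}$$
The left side is the quadratic form of $\sum_jx_jx_j^*\otimes P_j$. By Lemma C.1, its off-diagonal part has norm $O(\sqrt{N(k+L)})=O(\varepsilon^2N)$.

For the $i$-th diagonal block, put $b_l=\sum_{j\in\Omega^i\cap\Omega^l}x_{ij}^2$. Since $\Delta_i\perp A_i$,
$$\sum_jx_{ij}^2\|P_j\Delta_i\|^2\le2\sum_{l\ne i}b_l\langle A_l,\Delta_i\rangle^2\le2\Big(\max_{l\ne i}b_l+\mu\sum_{l\ne i}b_l\Big)\|\Delta_i\|^2 .$$
The last step bounds the norm of the Gram matrix of the vectors $\sqrt{b_l}A_l$. By (A.1), the factor in parentheses is $O(\theta N+L+k\mu N)=O(\varepsilon^2N)$.

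**(ii) Establishing (3.4).** Split $\Delta=U+V$ optimally in (3.2), with $U$ and $V$ tangent. Apply Cauchy–Schwarz and (5.1) to each column of $U$ separately. This bounds the contribution of $U$ by $O(\varepsilon N)\sum_i\|U_i\|$.

Summing the condition on the weights over $i$ gives $\sum_j\gamma_j^2\le2p$. So the contribution of $V$ is $O(\varepsilon\sqrt{pN})\|V\|_F$. Together, the two are $O(\varepsilon)p\kappa(\Delta)$.

**(iii) Establishing (3.3).** First let $w$ be a row vector, and let $x$ be a coefficient vector with support $S$. Choose $a\ge0$ with $\|a\|_\infty\le1$, $\|a\|^2\le1/\theta$ and $\kappa(w)=\theta\sum_ia_i|w_i|$. Then $\mathbb E[\|a_S\|^2\mid i\in S]\le2$. By Cauchy–Schwarz and Jensen,
$$\mathbb E|wx|=\sqrt{\tfrac2\pi}\,\mathbb E\|w_S\|\ge\sqrt{\tfrac2\pi}\,\theta\sum_{i:\,a_i>0}a_i|w_i|\,\mathbb E\big[\|a_S\|^{-1}\mid i\in S\big]\ge\frac{\kappa(w)}{\sqrt\pi}.$$

We pass to finite samples by symmetrization and contraction, as in [Ada16]. By (A.5), the $L$-th moment norm of
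$$\sup_{\kappa(w)\le1}\Big|\sum_j|wx_j|-p\,\mathbb E|wx|\Big|$$
is at most $4/\theta$ times that of $\|g^*\|_\diamond$, where $g=\sum_jx_j$. Given $\Omega$, the entries of $g$ are independent Gaussians with variances $|\Omega^i|$. Binomial and Gaussian moment bounds show that the latter moment norm is $O(\sqrt{N(k+L)})$. By Markov's inequality, the supremum is w.h.p. $O(\varepsilon^2p)$.

Thus $\sum_j|wx_j|\ge p\kappa(w)/2$ for all $w$. Take $w=h^*\Delta$, with $h$ standard Gaussian, and average over $h$. Since $\mathbb E\kappa(h^*\Delta)\ge\sqrt{2/\pi}\,\kappa(\Delta)$, we obtain
$$\sum_j\|\Delta x_j\|\ge p\kappa(\Delta)/2 .$$
Subtracting (3.4) with $\gamma_j=1$ gives (3.3). □

## 6 Global Properties

This section proves Theorem 2.2. Put $\delta=L^{-C_0}$ and $\eta=\delta^8$, where $C_0$ is a large numerical constant. We assume that

$$\mu\le\eta,\qquad\theta\|A\|^2\le\eta^2,\qquad p\ge n/\eta^2.\tag{6.1}$$

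We write $a\lesssim b$ if $a\le L^Cb$, with $C$ independent of $C_0$. A quantity that is $\lesssim\delta$ is therefore smaller than any prescribed numerical constant.

### 6.1 An exact certificate

Let $|||M|||=\max\{\sqrt\theta\|M\|,\ \max_i\|M_i\|\}$. Note that $|||\Phi[M]|||\le2|||M|||$. Let $x$ be a fresh coefficient vector with support $S$ and signs $\sigma\in\{\pm1\}^S$. For fixed $M$, (A.3) and (A.4) give, w.h.p.,

$$\|\Gamma_S-I\|\lesssim\eta,\quad\max_{a\notin S}\|A_S^*A_a\|\lesssim\eta,\quad\|M_S\|\lesssim|||M|||,\quad\|x\|_\infty\lesssim1.\tag{6.2}$$

These events do not involve $\sigma$. When applying matrix concentration, we set the summands to zero outside them. This changes expectations by a negligible amount, of relative order $p^{-t}$.

Define
$$K(x;M)=A_S\Gamma_S^{-1}+\Theta_SM_S\operatorname{diag}(|x_S|).$$
This matrix does not depend on $\sigma$. It satisfies $A_S^*K=I$ and $K\sigma=A_S\Gamma_S^{-1}\sigma+\Theta_SMx$. If $|||M|||\lesssim\eta$, then $\|K-A_S\|\lesssim\eta$ w.h.p.

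**Proposition 6.1.** *The samples can be split into $O(L)$ fixed batches, and each batch $b$ given a matrix $M_b$ independent of its samples, so that the following holds w.h.p. We have $|||M_b|||\lesssim\eta$. For $j\in b$ there are matrices $K_j$ with*
$$A_{\Omega_j}^*K_j=I,\qquad\|K_j-K(x_j;M_b)\|\le p^{-10},$$
*such that the vectors $\lambda_j=K_j(\sigma_j)_{\Omega_j}$ satisfy*
$$\Lambda X^*=A\operatorname{diag}(\|x^i\|_1),\qquad\|\mathcal P_{\Omega^c}[A^*\Lambda]\|_\infty\lesssim\eta,\tag{6.3}$$
$$\sum_{j\in\Omega^i}\langle\lambda_j,v\rangle^2\lesssim N\big(\eta^2\|v\|^2+\langle A_i,v\rangle^2\big)\qquad\text{for all }i\text{ and }v.\tag{6.4}$$

*Proof.* We use the golfing scheme of Gross [Gro11].

**(i) Fluctuations.** Let $F$ be an $m\times k$ matrix determined by $S$ and $|x|$, with $\|F\|\lesssim a$. Consider a sum of $p'\ge cp/L$ independent copies of $F\sigma x^*$. Each copy has norm $\lesssim ak$, and both of its matrix variances are $\lesssim a^2k$.

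By (A.3), the sum deviates from its mean by $\lesssim a(\sqrt{p'k}+k)$ in operator norm. Likewise, each column deviates by $\lesssim a(\sqrt{\theta p'k}+\sqrt k)$. By (6.1), the deviation is $\lesssim\eta a\theta p'$ in the norm $|||\cdot|||$.

**(ii) Means.** In this paragraph, matrices with columns indexed by $S$ are padded with zeros. If $\|F\|\le a$, then $|||\mathbb EF|||\le\theta a$. Since
$$\mathbb E[A_S\Gamma_S^{-1}\sigma x^*]=\sqrt{2/\pi}\,\big(\theta A+\mathbb E[A_S(\Gamma_S^{-1}-I)]\big),$$
its image under $\Phi$ has $|||\cdot|||\lesssim\eta\theta$.

Next, for tangent $M$, we have $\mathbb E[\Theta_SMxx^*]=\theta M-\mathbb E[P_SM_S]$. The $i$-th column of $\mathbb E[P_SM_S]$ has norm $\lesssim\theta\eta\|M_i\|$, because $\mathbb E[\|A_S^*M_i\|^2\mid i\in S]\le\eta^2\|M_i\|^2$. For unit vectors $v$ and $w$,
$$\langle v,\mathbb E[P_SM_S]w\rangle\le(\mathbb E\|P_Sv\|^2)^{1/2}(\mathbb E\|M_Sw\|^2)^{1/2}\lesssim\eta\sqrt\theta\,|||M|||.$$
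Hence $|||\mathbb E[P_SM_S]|||\lesssim\eta\theta|||M|||$.

**(iii) Iteration.** Start with $\lambda_j=A_{\Omega_j}\Gamma_j^{-1}(\sigma_j)_{\Omega_j}$. Split the samples into two halves, and split each half into $\lceil30L\rceil$ nearly equal batches. The first half has residual $R=\Phi[\sum_j\lambda_jx_j^*]$, with $|||R|||\lesssim\eta N$.

We cancel this residual using the batches of the second half in turn. For batch $b$, set $M_b=-R/(\theta|b|)$. Add $\Theta_jM_bx_j$ to $\lambda_j$ for $j\in b$, and add the resulting contribution to $R$. By (i) and (ii), each step multiplies $|||R|||$ by a factor $\lesssim\eta$. Cancel the initial residual of the second half in the same way, using the first half.

No $M_b$ depends on its own batch, and $|||M_b|||\lesssim\eta$. The total remaining residual has $|||\cdot|||\le p^{-18}$.

**(iv) Exactness.** On tangent matrices, the self-adjoint map $M\mapsto\Phi[\sum_j\Theta_jMx_jx_j^*]$ has quadratic form
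$$\|MX\|_F^2-\sum_j\|P_jMx_j\|^2\ \ge\ \tfrac12N\|M\|_F^2 .$$
This follows from (C.1) and the argument for (5.1). The only change is that the diagonal blocks are now bounded by the matrix Chernoff inequality, which gives $\lesssim\eta^2N+1$.

So a final correction $e_j=\Theta_jMx_j$, with $\|e_j\|\le p^{-10}$, makes $\Phi[\Lambda X^*]=0$. Put $K_j=K(x_j;M_b)+e_j(\sigma_j)_{\Omega_j}^*/k$.

The identity in (6.3) follows because $\langle A_i,\sum_jx_{ij}\lambda_j\rangle=\|x^i\|_1$. The bound in (6.3) follows from (6.2) and (A.2), conditionally on $M_b$.

For (6.4), it suffices to consider $v\perp A_i$. For a fresh sample,
$$\mathbb E[\langle K\sigma,v\rangle^2\mid i\in S]\lesssim\eta^2\|v\|^2,\qquad\|K\sigma\|^2\lesssim k\le\eta^2N .$$
Apply the matrix Chernoff inequality on $A_i^\perp$ in each batch. □

### 6.2 Adapting the certificate

Let $B$ be any dictionary with $n$ unit columns. Call $l$ *matched* if some column of $B$ is within $\delta$ of $\pm A_l$. By incoherence, different $l$ use different columns. After a signed permutation, $\|B_l-A_l\|\le\delta$ for every matched $l$. We define the following objects.

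- $\mathcal R_0$ is the set of unmatched indices, and $r=|\mathcal R_0|$.
- $\mathcal R_1$ is the set of matched $l$ with $|\langle A_l,B_a\rangle|>3/4$ for some $a\in\mathcal R_0$. Each $a$ accounts for at most one $l$, so $|\mathcal R_1|\le r$.
- $\Delta_l=B_l-A_l$ for $l\notin\mathcal R_0\cup\mathcal R_1$, and $\Delta_l=0$ otherwise. Put $d=\|\Delta\|_F$.
- $Q$ is the orthoprojector onto the left singular vectors of $\Delta$ with singular value above $\delta/\sqrt\theta$, and $Q^\perp=I-Q$.
- $\mathcal H=\{l:\|QA_l\|>\delta^3\}$, and $\mathcal R=\mathcal R_0\cup\mathcal R_1\cup\mathcal H$.

Since $Q$ has rank at most $\theta d^2/\delta^2$,
$$\|QA\|_F^2\le\delta^{14}d^2,\qquad|\mathcal H|\le\delta^8d^2,\qquad|\mathcal R|\le2r+d^2.\tag{6.5}$$

Let $E_a=Q^\perp B_a-A_a$ for $a\notin\mathcal R$, and $E_a=Q^\perp B_a$ for $a\in\mathcal R$. Write $E^\flat$ for $E$ with the columns in $\mathcal R$ set to zero. Then
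$$|||E^\flat|||\le2\delta,\qquad\|E^\flat\|_F\le2d,\qquad\|E\|_F^2=O(d^2+r).\tag{6.6}$$
The purpose of $Q$ is to secure the first of these bounds.

An unmatched atom is expensive to represent, so we can increase the certificate there. We decrease it slightly on atoms that $B$ nearly duplicates. Set
$$\bar\omega_l=\begin{cases}0&l\in\mathcal H,\\1+\delta^2/4&l\in\mathcal R_0\setminus\mathcal H,\\1-\delta^2/10&l\in\mathcal R_1\setminus\mathcal H,\\1&l\notin\mathcal R.\end{cases}$$
For every $a\in\mathcal R$,
$$\bar\omega_l|\langle A_l,E_a\rangle|\le\begin{cases}1-\delta^2/10&l\in\mathcal R,\\4/5&l\notin\mathcal R.\end{cases}\tag{6.7}$$
Indeed, for $l\notin\mathcal H$, the projection changes $\langle A_l,B_a\rangle$ by at most $\delta^3$. If $l\in\mathcal R_0$, then $|\langle A_l,B_a\rangle|\le1-\delta^2/2$. If $l\notin\mathcal R$, this inner product is at most $3/4$ for $a\in\mathcal R_0$, and at most $\mu+\delta$ for the other $a\in\mathcal R$. For $l\in\mathcal R_1$, use $\|E_a\|\le1$.

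For $a\in\mathcal R$, let $T_a=\{l:|\langle A_l,E_a\rangle|>\delta^3\}$. Any subset of $T_a$ of size $t$ gives $t\delta^6\le1+t\mu$, so $|T_a|\le2\delta^{-6}$. We call $\tau=(\mathcal R,\bar\omega,(T_a))$ the *template* of $B$.

The next definitions make sense for any template and any matrix $E$. Consider a sample with support $S$ and signs $\sigma$, and a matrix $K$ with $A_S^*K=I$. An index $l\in S$ *collides* if it belongs to some $T_a$ with $|S\cap T_a|\ge2$. Let $\omega_l=0$ for colliding indices, and $\omega_l=\bar\omega_l$ otherwise. Define
$$\alpha=\big(I+(E^\flat_S)^*K\big)^{-1}(\omega_l\sigma_l)_{l\in S},\qquad u=K\alpha .$$
Then
$$\langle u,A_l+E^\flat_l\rangle=\omega_l\sigma_l\qquad\text{for }l\in S.\tag{6.8}$$

Let $B^E_a=A_a+E_a$ for $a\notin\mathcal R$, and $B^E_a=E_a$ for $a\in\mathcal R$. For the matrix $E$ constructed from $B$, we have $B^E=Q^\perp B$. Finally, set
$$\psi=\min\Big\{1,\ \max\Big(4\|(E^\flat_S)^*K\|,\ \max_{a\notin S\setminus\mathcal R}|\langle u,B^E_a\rangle|\Big)\Big\}.$$
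If $4\|(E_S^\flat)^*K\|\ge1$, then $\psi=1$, and $u$ need not be defined. If $\psi<1$, then (6.8) shows that $|\langle u,B^E_a\rangle|\le1$ for *every* $a$.

Let $\mathcal J$ be the set of samples for which $\psi=1$, using $K=K_j$.

**Lemma 6.2.** *W.h.p., simultaneously for all $B$,*
$$|\mathcal J|\lesssim\delta^{-6}k(d^2+r),$$
*and $\mathcal J$ is empty whenever $d^2+r\le\delta^2/k$.*

We prove this in Section 6.4, after showing that it implies the theorem.

### 6.3 Proof of Theorem 2.2

Let $BZ=AX$. For $j\notin\mathcal J$, let $u_j$ and $\omega_{lj}$ be as above. For $j\in\mathcal J$, set both to zero. Write $U=[u_1,\dots,u_p]$, and put $\Delta'=A+E^\flat-Q^\perp A$. Its $a$-th column is $Q^\perp\Delta_a$ for $a\notin\mathcal R$, and $QA_a$ otherwise. In particular, $\|\Delta'\|_F\le2d$.

Since $\|B^*Q^\perp U\|_\infty\le1$, equation (6.8) gives
$$\|Z\|_1\ge\langle U,Q^\perp AX\rangle=\sum_{l,j}\omega_{lj}|x_{lj}|-\langle\Lambda X^*,\Delta'\rangle-\langle U-\Lambda,\Delta'X\rangle.\tag{6.9}$$

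Let $\mathcal C$ be the total number of colliding entries. By (A.1), (6.1) and (6.5),
$$\mathcal C\le\sum_{a\in\mathcal R}\ \sum_{l\ne l'\in T_a}|\Omega^l\cap\Omega^{l'}|\lesssim|\mathcal R|\,\delta^{-12}(\theta N+1)\lesssim\delta^4N(d^2+r).$$

Suppose that either $p\ge nk/\eta^2$ or $d^2+r\le\delta^2/k$. In both cases Lemma 6.2 gives $k|\mathcal J|\lesssim\delta^{10}N(d^2+r)$. Hence each of $\mathcal C$, $k|\mathcal J|$ and $N|\mathcal H|$ is $\lesssim\mathcal E$, where
$$\mathcal E=\delta^2Nd^2+\delta^4Nr .$$
We now bound the three terms of (6.9).

**(i) The weights.** By (A.1), the gain on $\mathcal R_0$ exceeds the loss on $\mathcal R_1$ by at least
$$\sqrt{2/\pi}\,\Big(\frac{0.9}4-\frac{1.1}{10}\Big)\delta^2Nr\ \ge\ \frac{\delta^2Nr}{12}.$$
The entries whose weights are set to zero cost $\lesssim\mathcal E$. So the first term is at least $\|X\|_1+\delta^2Nr/12$, up to an error $\lesssim\mathcal E$.

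**(ii) The linear term.** For $i\notin\mathcal R$, both $A_i$ and $B_i$ are unit vectors, so
$$-\langle A_i,\Delta'_i\rangle=\tfrac12\|\Delta_i\|^2+\langle QA_i,\Delta_i\rangle .$$
For $i\in\mathcal R$, the left side equals $-\|QA_i\|^2$. By (6.3), (6.5) and (A.1),
$$-\langle\Lambda X^*,\Delta'\rangle\ge Nd^2/3 .$$

**(iii) The remainder.** By (C.1), the last term of (6.9) has magnitude at most
$$\|U-\Lambda\|_F\cdot2d\sqrt{2N}\le Nd^2/6+12\|U-\Lambda\|_F^2 .$$
For $j\notin\mathcal J$, the definition of $\alpha$ gives
$$\|u_j-\lambda_j\|^2=O\Big(\sum_{l\in\Omega_j}(\omega_{lj}-1)^2+\sum_{l\in\Omega_j}\langle\lambda_j,E_l^\flat\rangle^2\Big).$$
Summed over $j$, the first part is $O(\delta^4Nr+N|\mathcal H|+\mathcal C)$.

For the second part, note that for $i\notin\mathcal R$,
$$|\langle A_i,E_i\rangle|\le\tfrac12\delta\|\Delta_i\|+\|QA_i\|.$$
By (6.4)–(6.6), this part sums to $\lesssim\delta^2Nd^2$. The samples in $\mathcal J$ contribute $O(k|\mathcal J|)$. Therefore $\|U-\Lambda\|_F^2\lesssim\mathcal E$.

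Combining (i)–(iii), and taking $C_0$ large, we obtain
$$\|Z\|_1-\|X\|_1\ \ge\ \frac N{20}\,(d^2+\delta^2r).\tag{6.10}$$
Since $\min_\Pi\|B-A\Pi\|_F^2\le5(d^2+r)$, this proves the inequality in (b).

If $\|Z\|_1\le\|X\|_1$, then $d=r=0$, so $B=A$ after the signed permutation. The strict bound off the support in (6.3) then forces $Z$ to be supported on $\Omega$. The injectivity of each $A_{\Omega_j}$ gives $Z=X$.

For (a), note that if $\|B-A\|_F\le\delta/\sqrt k$, then $r=0$ and $d=\|B-A\|_F$. So (6.10) applies under (6.1) alone. □

### 6.4 Proof of Lemma 6.2

Suppose first that $d^2+r\le\delta^2/k$. Then $r=0$, $Q=0$, $\mathcal R=\emptyset$ and $E=\Delta$. Hence $\|E_{\Omega_j}^*K_j\|\le2d$ and $\|u_j-\lambda_j\|=O(d\sqrt k)=O(\delta)$. By (6.3), $|\langle u_j,B_a\rangle|\lesssim\delta$ for $a\notin\Omega_j$. So $\mathcal J$ is empty.

In the remaining case, it suffices to prove $|\mathcal J|\lesssim1+\delta^{-6}k(d^2+r)$. We work in one batch $b$, condition on $M_b$, and use $K=K(x;M_b)$. Replacing $K_j$ by this matrix changes $\psi$ by at most $p^{-5}$.

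**(i) A fresh sample.** We claim that, for fixed $B$, w.h.p. over $x$,
$$\psi\le1-\delta^2/20.\tag{6.11}$$
By (6.2) and (6.6), $\|E^\flat_S\|\lesssim\delta$, so the first entry in the definition of $\psi$ is $\lesssim\delta$. Given $S$ and $|x|$, the vector $\alpha$ is a linear image of $\sigma$ under a map of norm $O(1)$. By (A.2), for each vector $v$ not depending on $\sigma$,
$$|\langle u,v\rangle|\lesssim\|K^*v\|\lesssim\|A_S^*v\|+\eta\|v\|.\tag{6.12}$$
For $a\notin S\cup\mathcal R$, this gives $|\langle u,A_a+E_a\rangle|\lesssim\delta$.

Now let $a\in\mathcal R$. Put $g_l=\langle A_l,E_a\rangle$ and $T=S\cap T_a$. By (6.8),
$$\langle u,E_a\rangle=\sum_{l\in T}g_l\omega_l\sigma_l+\langle u,E_a-A_Tg_T\rangle-\langle u,E^\flat_Tg_T\rangle .$$
The row vector $(g_l)_{l\notin T_a}$ has $|||\cdot|||\le\delta^3$, so $\|g_{S\setminus T}\|\lesssim\delta^3$ by (6.2). Also $\|g_T\|\le2$. By (6.12), the second term is $\lesssim\delta^3$. The third is $\lesssim\delta$, and it vanishes if $T\subset\mathcal R$.

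If $|T|\ne1$, the first term vanishes, because colliding indices have weight zero. If $T=\{l\}$, it is bounded by (6.7). In each case (6.11) follows.

**(ii) Stability under noise.** Let $s=\delta^3/\sqrt k$ and $E'=E+s\Xi$, where $\Xi$ has independent standard Gaussian entries. Keep the template fixed. We claim that, for fixed $x$ with $\|K\|\le2$, w.h.p. over $\Xi$,
$$|\psi(E')-\psi(E)|\lesssim\delta^3.\tag{6.13}$$
Since $\|s(\Xi^\flat_S)^*K\|\lesssim\delta^3$, we may assume that the first entry in the definition of $\psi$ is below one for both $E$ and $E'$. Then the corresponding vectors $u$ and $u'$ have norm $O(\sqrt k)$.

If $u=0$, then $\alpha'=\alpha$. Otherwise, put
$$\hat u=u/\|u\|,\qquad h=(\Xi^\flat_S)^*\hat u,\qquad J=I+(E_S^\flat)^*K+s(\Xi^\flat_S)^*(I-\hat u\hat u^*)K .$$
The Gaussian vector $h$ is independent of $J$, and $\|J^{-1}\|\le2$ w.h.p. Subtracting the equations for $\alpha$ and $\alpha'$, and applying the Sherman–Morrison formula, gives
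$$\alpha'-\alpha=-\frac{s\|u\|\,J^{-1}h}{1+s\langle K^*\hat u,J^{-1}h\rangle}.$$
The denominator is w.h.p. at least $1/2$.

For $a\notin S\setminus\mathcal R$,
$$\langle u',B_a^{E'}\rangle-\langle u,B_a^E\rangle=\langle\alpha'-\alpha,K^*B^E_a\rangle+s\langle u',\Xi_a\rangle .$$
Apart from the denominator, the first term is Gaussian given $J$. The second is Gaussian given $u'$, because $u'$ does not involve $\Xi_a$. Both standard deviations are $O(s\sqrt k)=O(\delta^3)$. This proves (6.13).

**(iii) Uniformity in $B$.** We use the PAC-Bayesian argument for margin bounds [LS02]. Let $\phi(\tau,E',x)$ be the indicator that $\|K\|\le2$ and $\psi>1-\delta^2/40$.

Choose a prior $\pi$ on pairs $(\tau,E')$, under which $E'$ has independent $\mathcal N(0,s^2)$ entries. A template can be specified by listing $\mathcal R$, its weights and its sets $T_a$. So we can arrange that
$$-\log\pi(\tau)\lesssim1+\delta^{-6}|\mathcal R| .$$

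For each $(\tau,E')$, since $\phi$ takes values in $\{0,1\}$,
$$\mathbb E\exp\Big(\sum_{j\in b}\phi(\tau,E',x_j)-2|b|\,\mathbb E_x\phi\Big)\le1 .$$
Integrate against $\pi$, and apply Markov's inequality and (A.6). W.h.p., for *every* probability measure $\nu$,
$$\sum_{j\in b}\mathbb E_\nu\phi(\tau,E',x_j)\le2|b|\,\mathbb E_\nu\mathbb E_x\phi+\mathrm{KL}(\nu\|\pi)+O(L).\tag{6.14}$$

Given $B$, let $\nu$ fix its template and draw $E'=E+s\Xi$. By (6.11) and (6.13), $\mathbb E_\nu\mathbb E_x\phi\le1/p$. By (6.13), each $j\in\mathcal J\cap b$ contributes at least $1/2$ to the left side of (6.14). Finally, by (6.5) and (6.6),
$$\mathrm{KL}(\nu\|\pi)=-\log\pi(\tau)+\frac{\|E\|_F^2}{2s^2}\lesssim1+\delta^{-6}k(d^2+r).$$
Summing over the batches proves the lemma. □

## 7 Lower Bounds

### 7.1 Proof of Theorem 2.3(a)

**(i) The case $p\le n/10$.** Let $X^*v=0$ and $a\in\mathbb R^m$. Then $(A+tav^*)X=Y$. After the atoms are normalized, the objective is $\sum_i\|x^i\|_1\|A_i+tv_ia\|$. Differentiating at $t=0$ shows that a local minimum must satisfy
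$$\sum_i\|x^i\|_1v_iA_i=\sum_jA\operatorname{diag}(|x_j|)v=0\qquad\text{for all }v\in\ker X^*.$$

Condition on the directions $x_j/\|x_j\|$, which determine $\ker X^*$. The displayed condition is linear in the lengths $\|x_j\|$, which have a joint density. So, almost surely, it can hold only if $A\operatorname{diag}(|x_j|)v=0$ for every $j$ and $v$.

In that case $v$ vanishes on every $\Omega_j$, so the nonzero rows of $X$ are linearly independent. There are then at most $p$ such rows. This event has probability at most
$$\binom np(p/n)^{kp}\le(ep/n)^p\le e/n .$$

**(ii) The case $p>n/10$.** Take $c\le1/20$. The hypothesis gives $1/5\le N\le2c\log n$ and $k=O(\log n)$. For large $n$, the number of rows of $X$ with exactly one nonzero entry has mean
$$nN(1-\theta)^{p-1}\ge n^{1-4c}/5 .$$
Changing one column changes this number by at most $2k$. By the Efron–Stein inequality, its variance is $O(pk^2)=O(n\log^3n)$. So such a row exists with probability $1-O(n^{-1/2})$.

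Let $x_{ij}$ be its nonzero entry, and choose $l\in\Omega_j\setminus\{i\}$. Replace $A_i$ by the normalization of $A_i+t(x_{lj}/x_{ij})A_l$, rescale $x_{ij}$ accordingly, and replace $x_{lj}$ by $(1-t)x_{lj}$. The product is unchanged. For small $t>0$, the objective changes by
$$\|x_{ij}A_i+tx_{lj}A_l\|-|x_{ij}|-t|x_{lj}|<0 .\qquad\square$$

### 7.2 Proof of Theorem 2.3(b)

W.h.p., $\|X\|^2\le2N$, and every sample satisfies $k/2\le\|x_j\|_1\le k$ and $\|y_j\|\le2\sqrt k$. Put $t=32\sqrt{q/k}\le1/2$. For $l\le m$, store the $l$-th sample in the atom $H_l$ by setting
$$b_l=H_l+\Delta_l,\qquad\Delta_l=\pm\frac t{2\sqrt k}\,y_l .$$
Choose the sign so that $\langle H_l,\Delta_l\rangle\le0$. Then $0<\|b_l\|\le1+t^2$. Let $B$ consist of the columns of $I_m$ and the normalized vectors $b_l$.

For $l\le m$, we have $y_l=\pm(2\sqrt k/t)(b_l-H_l)$. Expand $H_l$ in the standard basis, where it has $\ell^1$ norm $\sqrt q$. This represents $y_l$ at cost at most
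$$(2\sqrt k/t)(2+\sqrt q)\le k/4 .$$
So these $m$ samples save at least $mk/4$.

For $j>m$, write $x_j=(x_j',x_j'')$ according to the two bases. Then
$$y_j=x_j'+\sum_lx''_{lj}b_l-\Delta x''_j .$$
Expanding the last term in the standard basis gives a cost of at most $(1+t^2)\|x_j\|_1+\sqrt m\|\Delta x_j''\|$. The total extra cost is at most
$$t^2kp+\sqrt{mp}\,\|\Delta\|_F\|X\|\le t^2kp+tp\sqrt{mk}=O(p\sqrt{qm}).$$
For $p\le ck\sqrt{n/q}$, this is less than the saving. □

## A Technical Tools

We collect the standard estimates used above.

**(A.1) Regularity of $X$.** If $N\ge C(k+L)$, Bernstein's inequality gives the following w.h.p., for all $i\ne l$. The quantities $|\Omega^i|$, $\|x^i\|^2$ and $\sqrt{\pi/2}\,\|x^i\|_1$ lie in $[0.9N,1.1N]$. Moreover,
$$\sum_{j\in\Omega^i}\|x_j\|^2=O(kN),\qquad\sum_{j\in\Omega^i\cap\Omega^l}(1+x_{ij}^2)=O(\theta N+L).$$

**(A.2) Random signs** [LT91]. If $\xi$ has independent uniform signs, then $\|M\xi\|=O(\|M\|_F+t\|M\|)$ with probability at least $1-2e^{-t^2}$.

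**(A.3) Matrix Bernstein and Chernoff** [Tro12]. Let $F_j$ be independent matrices of dimensions at most $p$, with $\|F_j\|\le b$. Let $v$ bound the norms of $\sum\mathbb EF_jF_j^*$ and $\sum\mathbb EF_j^*F_j$. Then w.h.p.
$$\Big\|\sum(F_j-\mathbb EF_j)\Big\|=O(\sqrt{vL}+bL).$$
If the $F_j$ are positive semidefinite, then w.h.p. $\|\sum F_j\|=O(\|\sum\mathbb EF_j\|+bL)$.

In particular, for a uniform $k$-subset $S$, w.h.p.
$$\|M_S\|^2=O\big(\theta\|M\|^2+L\max_i\|M_i\|^2\big).$$
To see this, compare $S$ with independent sampling at rate $\theta$, which selects at least $k$ columns with probability at least $1/2$.

**(A.4) Random subdictionaries** [CD12]. Let $u\in(0,1)$ and $t\ge1$. Suppose that
$$\mu\le\frac u{2(1+t)\log n},\qquad\theta\|A\|^2\le\frac{u^2}{4e^2(1+t)\log n}.$$
Then $\mathbb P[\|\Gamma_S-I\|\ge u]\le216\,n^{-t}$. We use this with $t\log n$ of order $L$.

**(A.5) Symmetrization and contraction** [LT91]. Let $x_j$ be independent symmetric vectors, let $\mathcal W$ be a bounded set of row vectors, and let $q\ge1$. Then
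$$\mathbb E\sup_{w\in\mathcal W}\Big|\sum_j(|wx_j|-\mathbb E|wx_j|)\Big|^q\le4^q\,\mathbb E\sup_{w\in\mathcal W}\Big|w\sum_jx_j\Big|^q .$$

**(A.6) Change of measure.** For probability measures $\nu$ and $\pi$, we have $\mathbb E_\nu f\le\mathrm{KL}(\nu\|\pi)+\log\mathbb E_\pi e^f$.

**(A.7) Random subsets.** Let $f$ be a function of independent uniform subsets $S_j$ of an $n$-element set, each of a fixed size. Let $f^{j,a,b}$ be its value when $a\in S_j$ is exchanged for $b\notin S_j$. If, everywhere,
$$\frac1n\sum_{j,a,b}(f-f^{j,a,b})_+^2\le v,$$
then $\mathbb P[f\ge\mathbb Ef+t]\le e^{-ct^2/v}$. This is the modified log-Sobolev inequality for the Bernoulli–Laplace model [GQ03, BT06], followed by tensorization and Herbst's argument.

## B Consequences of Incoherence

We always have $\|A\|^2\le1+n\mu$. Suppose that $k\mu\le1/4$ and $|T|\le k$. Since $\|\Gamma_T-I\|_F\le k\mu$, the spectrum of $\Gamma_T$ lies in $[1/2,3/2]$, and $\|\Gamma_T^{-1}-I\|_F\le2k\mu$.

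For distinct $a,l\notin T$, we have $\|A_T^*A_a\|\le\mu\sqrt k$. Therefore
$$\|P_TA_a\|\le2\mu\sqrt k,\qquad\|\Theta_TA_a\|^2\ge\tfrac12,\qquad|\langle A_l,\Theta_TA_a\rangle|\le\mu+2k\mu^2\le2\mu .$$

## C A Comparison Lemma

The following proof adapts the moment comparison of Bandeira and van Handel [BvH16]. It avoids a logarithm that the matrix Chernoff bound would lose.

**Lemma C.1.** *Let $N\ge C(k+L)$. Let $Q_j$ be square matrices of size at most $n$, determined by $\Omega$, with $\|Q_j\|\le1$. Take either $\xi_j=x_j$ for all $j$, or $\xi_j=\sigma_j$ for all $j$. Then w.h.p.*
$$\Big\|\sum_j\mathrm{off}(\xi_jx_j^*)\otimes Q_j\Big\|=O\big(\sqrt{N(k+L)}\big).$$

*Proof.* Call this matrix $M$, and let $q=\lceil L\rceil$. Condition on $\Omega$, with $\max_i|\Omega^i|\le2N$. Expand $\mathbb E\operatorname{tr}(MM^*)^q$ over closed walks $i_1,j_1,\dots,i_{2q},j_{2q},i_1$ in the bipartite graph $\Omega$, where consecutive row indices differ.

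In each term, the trace of the product of the $Q_j$ and their transposes has magnitude at most $n$. The expectation of the scalar factor is nonnegative. It is at most the value obtained by using a standard Gaussian for every occurrence of each edge. Indeed, for a standard Gaussian $g$, the moment $\mathbb E[\operatorname{sign}(g)^ag^b]$ lies between $0$ and $\mathbb Eg^{a+b}$.

Group together the walks that differ only by a relabeling of rows and columns. A class with $a$ distinct rows and $b$ distinct columns has at most $nk^{a-1}(2N)^b$ members in $\Omega$. It has at least $k^a(2N)^b$ members in the complete bipartite graph with $r_1=k+2q$ rows and $r_2=\lceil2N\rceil+2q$ columns. Hence, for a standard Gaussian $r_1\times r_2$ matrix $F$,
$$\mathbb E\operatorname{tr}(MM^*)^q\le n^2\,\mathbb E\operatorname{tr}\,\mathrm{off}(FF^*)^{2q}\le n^2r_1\,\mathbb E\big(2\|FF^*-r_2I\|\big)^{2q}.$$
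The usual singular value bounds for Gaussian matrices show that the $2q$-th root of the right side is $O(\sqrt{N(k+L)})$. Markov's inequality completes the proof. □

Taking $Q_j=1$ and using (A.1), we obtain w.h.p.
$$0.8N\,I\preceq XX^*\preceq1.2N\,I.\tag{C.1}$$

## D Controlling the Residual

Recall that $f_l(S)=P_{S\setminus\{l\}}A_l$ and $\bar f_{li}=\mathbb E[f_l(S)\mid i\in S]$.

**Lemma D.1.** *Under (3.1), w.h.p., for all $i\ne l$ and all vectors $\alpha$,*
$$\Big\|\sum_{j\in\Omega^i}\alpha_j\big(f_l(\Omega_j)-\bar f_{li}\big)\Big\|=O(\mu\sqrt N)\|\alpha\| .$$

*Proof.* Fix $i$ and $l$, and condition on $\Omega^i$, with $|\Omega^i|\le2N$. For $j\in\Omega^i$, the sets $\Omega_j\setminus\{i\}$ are independent and uniform. Fix a unit vector $\alpha$, and let $f$ denote the norm in the statement. By independence, $\mathbb Ef\le2\mu\sqrt k$.

For distinct $a,l\notin T$, with $|T|<k$,
$$P_{T\cup\{a\}}A_l-P_TA_l=\frac{\langle\Theta_TA_a,A_l\rangle}{\|\Theta_TA_a\|^2}\,\Theta_TA_a .$$
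By Appendix B, the inner product of this vector with a unit vector $v$ is $O(\mu)(|\langle v,A_a\rangle|+\mu\sqrt k)$.

Take $v$ to attain the norm $f$. Exchanging $a$ for $b$ in $\Omega_j$ then decreases $f$ by at most
$$O(\mu|\alpha_j|)\big(|\langle v,A_a\rangle|+|\langle v,A_b\rangle|+\mu\sqrt k\big).$$
Consequently,
$$\frac1{n-1}\sum_{j,a,b}(f-f^{j,a,b})_+^2=O(\mu^2)\sum_j\alpha_j^2\big(\|A_{\Omega_j}^*v\|^2+\theta\|A\|^2+k^2\mu^2\big)=O(\mu^2).$$
By (A.7), $f=O(\mu\sqrt N)$, except with probability $e^{-5N}$. A union bound over a $1/2$-net of unit vectors $\alpha$, of size at most $5^{2N}$, proves the claim. □
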